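\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\bs}{\mathbf s}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\lea}{\lessapprox}
\newcommand{\sumplus}{\sideset{}{^+}\sum}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title{A short proof of simultaneous non-vanishing for four Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_1,\ldots,\chi_4$ be even primitive characters of conductor at most $D$. Bui, Florea and Milinovich showed, under the Generalized Riemann Hypothesis, that the four values $L(1/2+it,\chi\chi_j)$ are all non-zero for a positive proportion of the characters $\chi$ modulo a prime $q$, if $D$ and $|t|$ are at most certain small powers of $q$. We give a short proof, valid in the larger range $D^{100}(1+|t|)^{14}\le q^{1-\eps}$. It uses no spectral theory, meets no off-diagonal main terms, and needs no upper bounds for high moments of $L$-functions.
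\end{abstract}

\maketitle

\section{Introduction}

It is expected that $L(1/2,\chi)\ne0$ for every primitive Dirichlet character $\chi$. For a large prime modulus, Balasubramanian and Murty \cite{BM} proved this for a positive proportion of the characters, and Iwaniec and Sarnak \cite{IS} reached the proportion $1/3-o(1)$. Under the Generalized Riemann Hypothesis (GRH), Murty \cite{Murty} obtained $1/2-o(1)$.

These proportions are too small to force several $L$-functions to be non-zero together, and one turns instead to the mean value of their product. In this way Michel and VanderKam \cite{MVK} treated three twists of a modular $L$-function, and Zacharias \cite{Z} treated three Dirichlet $L$-functions. With four factors the mean value is as hard as the fourth moment, in which a power saving was first obtained by Young \cite{Y}. This case was settled under GRH by Bui, Florea and Milinovich \cite{BFM}. Here we give a simpler proof of their theorem.

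Let $q$ be a prime and $t\in\mathbb R$. For $1\le j\le4$, let $\chi_j$ be an even primitive character of conductor $D_j\le D$.

\begin{thm}\label{main}
Assume GRH, and let $\eps>0$. If $q$ is large in terms of $\eps$ and $D^{100}(1+|t|)^{14}\le q^{1-\eps}$, then
\[
\Big|\Big\{\chi\pmod q\text{ even primitive}:\ \prod_{j=1}^4L(\tfrac12+it,\chi\chi_j)\ne0\Big\}\Big|\gg_\eps q.
\]
\end{thm}

This contains \cite[Theorem 1.1]{BFM}. One of the hypotheses there is $D^{272}(1+|t|)^{10}\ll q^{11/16-\eps}$, and raising it to the power $7/5$ gives $D^{100}(1+|t|)^{14}\ll q^{77/80}$. We also do not need the $D_j$ to be square-free or pairwise co-prime.

As in \cite{BFM}, the proof combines a twisted moment with an Euler product mollifier. Until Section~\ref{final} we suppose that the $\chi_j$ are distinct, that $\delta>0$ is fixed, that $q$ is large, and that
\begin{equation}\label{range}
E^{100}T^{14}\le q,\qquad\text{where}\quad E=Dq^\delta,\quad T=1+|t|.
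\end{equation}
We write $\langle f\rangle=\frac2{q-1}\sum^+_{\chi}f(\chi)$, the sum being over the even primitive characters modulo $q$. With $\epsilon(\chi)$ the normalized Gauss sum, put
\[
F(\chi)=\ov{\epsilon(\chi)}^{\,2}\,\ov\chi(D_3D_4)\prod_{j=1}^4L(\tfrac12+it,\chi\chi_j).
\]
Up to a constant of modulus one, this is the product of the four $L$-values with the last two conjugated.

Following \cite{BELP,BFM2}, we describe main terms by a random model. Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. Put $u_j(p)=\chi_j(p)p^{-1/2-it}$. For each of the six two-element subsets $J$ of $\{1,2,3,4\}$, let
\[
F_{J,p}=X(p)^{-v_p(D_3D_4)}\prod_{i\in J}\frac1{1-X(p)u_i(p)}\prod_{j\notin J}\frac{X(p)^{v_p(D_j)}}{1-\ov{X(p)u_j(p)}}.
\]
Our first ingredient is a version of \cite[Theorem 1.3]{BFM}.

\begin{thm}\label{twisted}
Assume GRH. There are $\eta=\eta(\delta)>0$ and numbers $\epsilon_J$ of modulus one such that, for all integers $1\le a,b\le q^\delta$,
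\[
\big\langle F(\chi)\chi(a)\ov\chi(b)\big\rangle=\sum_J\epsilon_J\prod_{p\ne q}\EE\big(X(p)^{v_p(a/b)}F_{J,p}\big)+O(q^{-\eta}).
\]
\end{thm}

The formula in \cite{BFM} is unconditional and has an explicit exponent. Neither feature is needed for Theorem~\ref{main}, and we do not recover them.

The other two ingredients concern the mollifier $\MM$ defined in \eqref{mollifier}, which depends on an integer $k_0$. In both statements $k_0$ is large in terms of $\delta$, and $q$ is large in terms of $k_0$.

\begin{thm}\label{upper}
Assume GRH. There is a set $\mathcal G$ of even primitive characters such that
\[
|F\MM|\le\exp\big(O(4^{k_0})\big)\ \text{ on }\mathcal G\qquad\text{and}\qquad\big\langle|F\MM|\,\one_{\chi\notin\mathcal G}\big\rangle\le\tfrac14.
\]
\end{thm}

\begin{thm}\label{lower}
Assume GRH. Then $|\langle F\MM\rangle|\ge\frac34$.
\end{thm}

\subsection{Some ideas of proof}
In \cite{BFM} the twisted moment is opened with one approximate functional equation. Two main terms come from the diagonal. The other four are extracted from the off-diagonal, using the $\delta$-method, a new Voronoi formula and identities between Euler products. The error terms require the Kuznetsov formula, the spectral large sieve and the Kim--Sarnak bound.

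We make two changes. The first is to cut each of the four Dirichlet series into dyadic pieces, and in each product of four pieces to apply the functional equation to the \emph{two longest}. There are six possibilities for this pair, and the six diagonals are exactly the six main terms. The off-diagonal then needs only an upper bound.

The second change concerns that bound. Terms of very unequal length lead to bilinear forms in Kloosterman sums, as in \cite{BFKMM}. Shkredov \cite{Sh2} showed that such forms admit a small power saving for all lengths up to $q^{1-\gamma}$. This leaves a range so nearly balanced that Weil's bound suffices, after a variable is eliminated in the classical way (compare \cite{HB}). We derive the bilinear estimate from a counting theorem for arbitrary subsets of $\FF_q$, quoted as Lemma~\ref{incidence}. That theorem is proved combinatorially from growth in $\mathrm{SL}_2(\FF_q)$. It and Weil's bound are the two deep results that we use.

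The mollifier is of the kind introduced by Lester and Radziwi\l\l\ \cite{LR}, and we analyze it by the method of Soundararajan \cite{Sound} and Harper \cite{Harper}. Under GRH, $F\MM$ is bounded pointwise unless some short prime sum is large, so no mollified sixth moment is needed. Hong \cite{Hong} has used a pointwise bound in the same way over function fields. We truncate the exact inverse Euler product, so that small primes need no separate treatment.

Section~\ref{sec_upper} contains the proof of Theorem~\ref{upper}. Theorem~\ref{twisted} is proved in Sections~\ref{sec_initial} and~\ref{sec_off}, and Theorem~\ref{lower} in Section~\ref{sec_lower}. We deduce Theorem~\ref{main} in Section~\ref{final}.

\subsection{Notation}
We write $A\lea B$ if $A\ll_\eps q^\eps B$ for every $\eps>0$. A quantity is \emph{negligible} if it is $O_A(q^{-A})$ for every $A$. Implied constants may depend on $\delta$, but never on $k_0$. As usual $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function, $v_p$ is the $p$-adic valuation, $S(m,n;c)$ is the Kloosterman sum, and a tilde denotes the Mellin transform.

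We use Weil's bound and the mean value theorem \cite[Corollary 11.12 and Theorem 9.1]{IK}:
\begin{equation}\label{standard}
|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2},\qquad\int_{-Y}^Y\Big|\sum_{n\le R}a_nn^{-iy}\Big|^2dy\ll(Y+R)\sum_{n\le R}|a_n|^2.
\end{equation}
For a non-principal character $\psi$ modulo $r$, GRH gives
\begin{equation}\label{grh}
L(s,\psi)\ll_\eps(r(1+|s|))^\eps\quad(\Re s\ge\tfrac12),\qquad\sum_{y<p\le z}\frac{\psi(p)}p\ll\frac{\log^2(ry)}{\sqrt y}\quad(y\ge2);
\end{equation}
see \cite[Corollary 5.20]{IK} and \cite[Theorem 13.7]{MV}.

\section{Upper bounds for mollified values}\label{sec_upper}

\subsection{Defining the mollifier}
Put $x_k=q^{4^{-k}}$, and let $K$ be the largest integer with $x_K\ge e^2$, so that $x_K<e^8$. Let $\mathcal P_k$ be the set of primes in $(x_{k+1},x_k]$ for $k_0\le k<K$, and let $\mathcal P_K$ be the set of primes up to $x_K$. In all cases $\sum_{p\in\mathcal P_k}1/p\ll1$. Put
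\[
z_j(p)=X(p)u_j(p)\quad(j=1,2),\qquad z_j(p)=\ov{X(p)u_j(p)}\quad(j=3,4),
\]
and
\[
G_k(w)=\prod_{p\in\mathcal P_k}\prod_{j=1}^4\big(1-wz_j(p)\big),\qquad G_k=G_k(1).
\]
We regard such functions of $X$ also as functions of a character $\chi$ modulo $q$, by setting $X=\chi$.

Let $\MM_k$ be the sum of the coefficients of $w^m$ in $G_k(w)$ over $0\le m\le3^k$. The mollifier is
\begin{equation}\label{mollifier}
\MM=\prod_{k=k_0}^K\MM_k=\sum_{ab\le q^\theta}c_{a,b}X(a)\ov{X(b)},\qquad\theta=\sum_{k\ge k_0}(3/4)^k.
\end{equation}
Here $|c_{a,b}|\le\tau(a)\tau(b)/\sqrt{ab}\ll1$, and $ab$ has no prime factor above $x_{k_0}$. We take $k_0$ so large that $\theta<1/2$. Finally, with $W_x(n)=n^{-1/\log x}\max(0,1-\log n/\log x)$, put
\[
P_k=\sum_{p\in\mathcal P_k}\sum_{j=1}^4z_j(p),\qquad R_k=\sum_{p\le x_k}\big(1-W_{x_k}(p)\big)\sum_{j=1}^4z_j(p).
\]

\subsection{Some key lemmas}
We quote Chandee's form \cite[Theorem 2.1, with $\lambda=1$]{Chandee} of Soundararajan's inequality. Under GRH, for $\psi$ primitive modulo $r>1$ and $x\ge e^2$,
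\begin{equation}\label{chandee}
\log|L(\tfrac12+it,\psi)|\le\Re\sum_p\sum_{m\ge1}\frac{\psi(p)^mW_x(p^m)}{mp^{m(1/2+it)}}+\frac{\log(rT)}{\log x}+O(1).
\end{equation}

\begin{lem}\label{pointwise}
For even primitive $\chi$ and $k_0\le k\le K$, we have $|F\prod_{i\ge k}G_i|\le\exp(|R_k|+O(4^k))$.
\end{lem}
\begin{proof}
Apply \eqref{chandee} to each $\chi\chi_j$ with $x=x_k$, and expand $\log|G_i|$ in a series. This gives
\[
\log\Big|F\prod_{i\ge k}G_i\Big|\le-\Re\sum_{j=1}^4\sum_{p\le x}\sum_{m\ge1}\frac{z_j(p)^m}m\big(1-W_x(p^m)\big)+O(4^k).
\]
The terms with $m=1$ give $-\Re R_k$. Since $0\le1-W_x(n)\le2\log n/\log x$, the others give $O(1)$.
\end{proof}

\begin{lem}\label{truncation}
We have $\MM_k\ll\exp(3|P_k|)$ and $\MM_k/G_k-1\ll\exp(4|P_k|-3^k)$.
\end{lem}
\begin{proof}
For all complex $z$ we have $|1-z|^2\le\exp(-2\Re z+|z|^2)$. Hence $G_k(w)\ll\exp(3|P_k|)$ on the circle $|w|=e$, and the coefficient of $w^m$ is $O(\exp(3|P_k|-m))$. Summing over $m\le3^k$ gives the first claim. Summing over $m>3^k$ gives the second, because $\log|G_k|=-\Re P_k+O(1)$.
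\end{proof}

In the random model, let $Y$ be $P_k$ or $R_k$. Then $Y$ is a sum of independent terms of mean zero, and the squares of their sup norms have a bounded sum. By Hoeffding's inequality, $\mathbb P(|Y|>y)\le4e^{-cy^2}$ for an absolute $c>0$. So, for an absolute $C$,
\begin{equation}\label{gaussian}
\EE\,e^{6|Y|}\ll1,\qquad\EE|Y|^{2s}\le(Cs)^s\quad(s\in\mathbb N).
\end{equation}
If $U$ is a non-negative function that is a linear combination of the $X(a)\ov{X(b)}$ with $a,b<q$, then summing over all characters modulo $q$ gives
\begin{equation}\label{transfer}
\langle U\rangle\le2\,\EE U.
\end{equation}

\subsection{Proof of Theorem \ref{upper}}
Call $k$ \emph{bad} for $\chi$ if $\max(|P_k|,|R_k|)>3^k/8$. The index $K$ is never bad, since $P_K,R_K\ll1$ and $q$ is large. If no index $i\ge k$ is bad, then Lemmas~\ref{pointwise} and~\ref{truncation} give
\begin{equation}\label{good}
\Big|F\prod_{i\ge k}\MM_i\Big|\le\exp\big(O(4^k)\big)\prod_{i\ge k}\big(1+O(e^{-3^i/2})\big)\le\exp\big(O(4^k)\big).
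\end{equation}
Let $\mathcal G$ be the set of characters with no bad index. The first assertion is the case $k=k_0$ of \eqref{good}.

Take $s=4^{k-1}$, so that $x_k^{2s}<q$. By \eqref{gaussian} and \eqref{transfer},
\[
\langle\one_{k\text{ bad}}\rangle\le4\,(64Cs/9^k)^s\le\exp\big(O(4^k)-k4^k/5\big).
\]
Moreover $\langle\prod_{i\le k}|\MM_i|^2\rangle\le2\prod_{i\le k}\EE|\MM_i|^2\le e^{O(k)}$, by \eqref{transfer}, Lemma~\ref{truncation} and \eqref{gaussian}. We sort the characters outside $\mathcal G$ by their largest bad index $k$, and apply \eqref{good} with $k+1$ in place of $k$. The Cauchy--Schwarz inequality then yields
\[
\big\langle|F\MM|\,\one_{\chi\notin\mathcal G}\big\rangle\le\sum_{k_0\le k<K}e^{O(4^k)}\Big\langle\one_{k\text{ bad}}\prod_{i\le k}|\MM_i|\Big\rangle\le\sum_{k\ge k_0}\exp\big(O(4^k)-k4^k/10\big).
\]
This is at most $1/4$ when $k_0$ is large.\qed

\section{Proof of Theorem \ref{twisted} - Initial manipulations}\label{sec_initial}

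\subsection{Auxiliary formulas}
For even primitive $\chi$, the functional equation reads
\begin{equation}\label{fe}
L(\tfrac12+it+s,\chi\chi_j)=\epsilon(\chi)\chi(D_j)Y_j(s)L(\tfrac12-it-s,\ov{\chi\chi_j}),
\end{equation}
where
\[
Y_j(s)=\chi_j(q)\epsilon(\chi_j)\Big(\frac{qD_j}\pi\Big)^{-it-s}\frac{\Gamma(\frac14-\frac{it+s}2)}{\Gamma(\frac14+\frac{it+s}2)}.
\]
We have $|Y_j(0)|=1$, and by Stirling's formula
\begin{equation}\label{stirling}
Y_j(s)\ll_\sigma(qD_jT)^{-\sigma}(1+|s|)^{|\sigma|}\qquad(\sigma=\Re s\le\tfrac1{10}).
\end{equation}
For $q\nmid mn$, orthogonality gives
\begin{equation}\label{ortho}
\langle\chi(m)\ov\chi(n)\rangle=\one_{m\equiv n\pmod q}+\one_{m\equiv-n\pmod q}-\frac2{q-1}.
\end{equation}
Since $\ov{\epsilon(\chi)}^{\,2}=q^{-1}\sum_{r=1}^{q-1}\ov\chi(r)S(1,r;q)$ and $\sum_{r=1}^{q-1}S(1,r;q)=1$, it follows that
\begin{equation}\label{ortho2}
\big\langle\ov{\epsilon(\chi)}^{\,2}\chi(mn)\big\rangle=\frac{S(m,n;q)+S(m,-n;q)}q+O(q^{-2}).
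\end{equation}

\subsection{The diagonal terms}
Put $\ell'=bD_3D_4$ and $\ell_J=a\prod_{j\notin J}D_j$. These integers are at most $E^2$. Nothing else about $\ell'$ will be used in the estimates, so the four indices now play the same role. The moment in Theorem~\ref{twisted} is $I(\mathbf 0)$, where
\[
I(\bs)=\Big\langle\ov{\epsilon(\chi)}^{\,2}\chi(a)\ov\chi(\ell')\prod_{j=1}^4L(\tfrac12+it+s_j,\chi\chi_j)\Big\rangle.
\]
Applying \eqref{fe} for the two indices outside $J$ removes the Gauss sums. The diagonal that results is
\[
\Delta_J(\bs)=Z_J(\bs)\prod_{j\notin J}Y_j(s_j),\qquad Z_J(\bs)=\sum\ \prod_{i\in J}\frac{\chi_i(n_i)}{n_i^{1/2+it+s_i}}\prod_{j\notin J}\frac{\ov{\chi_j}(n_j)}{n_j^{1/2-it-s_j}},
\]
where the sum is over $n_1,\ldots,n_4\ge1$ prime to $q$ with $\ell_J\prod_{i\in J}n_i=\ell'\prod_{j\notin J}n_j$.

The series $Z_J$ is an Euler product, and its factor at $p\ne q$ is
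\[
\EE\Big(X(p)^{v_p(\ell_J/\ell')}\prod_{i\in J}\big(1-X(p)u_i(p)p^{-s_i}\big)^{-1}\prod_{j\notin J}\big(1-\ov{X(p)u_j(p)}p^{s_j}\big)^{-1}\Big).
\]
Consider the region where $\Re s_i\ge-\frac1{10}$ for $i\in J$ and $\Re s_j\le\frac1{10}$ for $j\notin J$. There the factor is $O(1)$, and for $p\nmid\ell_J\ell'$ it equals $1+\sum_{i\in J,j\notin J}\chi_i\ov{\chi_j}(p)p^{-1-s_i+s_j}+O(p^{-8/5})$. So $Z_J(\bs)$ is $\prod_{i\in J,j\notin J}L(1+s_i-s_j,\chi_i\ov{\chi_j})$ times an absolutely convergent product of size $\lea1$. The characters $\chi_i\ov{\chi_j}$ are non-principal. Hence $Z_J$ is holomorphic in this region, and by \eqref{grh}
\begin{equation}\label{Zbound}
Z_J(\bs)\lea\prod_{j=1}^4(1+|s_j|).
\end{equation}
The Euler product of $L(1,\chi_i\ov{\chi_j})$ converges, so $\sum_J\Delta_J(\mathbf 0)$ is the main term of Theorem~\ref{twisted}, with $\epsilon_J=\prod_{j\notin J}Y_j(0)$.

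\subsection{Separating the dyadic pieces}
Let $V$ be smooth, with $V=1$ on $(0,1]$ and $V=0$ on $[2,\infty)$. Then $\omega(x)=V(x)-V(2x)$ is supported in $[1/2,2]$, and $\sum_{N\in2^{\mathbb Z}}\omega(x/N)=1$. Suppose that $H(\bs)$ is holomorphic and of polynomial growth for $|\Re s_j|\le\frac1{10}$. For $\bN\in(2^{\mathbb Z})^4$ put
\[
H[\bN]=\frac1{(2\pi i)^4}\int_{\Re\bs=\mathbf 0}H(\bs)\prod_{j=1}^4\widetilde\omega(s_j)N_j^{s_j}\,ds_j.
\]
As in \cite{Y}, we have $\sum_\bN H[\bN]=H(\mathbf 0)$. Indeed, in each variable $\sum_{-A<\nu\le A}\widetilde\omega(s)2^{\nu s}=\widetilde V(s)(2^{As}-2^{-As})$. We integrate this on $\Re s=\frac1{10}$, move the first term to $\Re s=-\frac1{10}$ across the pole of $\widetilde V$ at $0$, which has residue $1$, and let $A\to\infty$.

Take $H=I-\sum_J\Delta_J$. Shifting contours gives $H[\bN]\ll q^{O(1)}\prod_j\min(N_j,N_j^{-1})^{1/10}$. So only the $O(\log^4q)$ quadruples with all $|\log N_j|\ll\log q$ matter. By \eqref{stirling} and \eqref{Zbound}, shifting a single contour gives $\Delta_J[\bN]\lea N_i^{-1/10}$ for $i\in J$, and $\Delta_J[\bN]\lea(N_j/q)^{1/10}$ for $j\notin J$. Thus
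\begin{equation}\label{separated}
\Delta_J[\bN]\lea q^{-1/30}\quad\text{unless $N_i\le q^{1/3}$ for all $i\in J$ and $N_j\ge q^{2/3}$ for all $j\notin J$.}
\end{equation}
In particular $\Delta_J[\bN]$ is small unless $J$ indexes the two smallest $N_j$. By symmetry, Theorem~\ref{twisted} is reduced to the following statement.

\begin{prop}\label{dyadic}
There is $\eta=\eta(\delta)>0$ such that, if $N_1\le N_2\le N_3\le N_4$ and $|\log N_j|\ll\log q$, then
\[
I[\bN]=\Delta_{\{1,2\}}[\bN]+O(q^{-2\eta}).
\]
\end{prop}

By Mellin inversion,
\begin{equation}\label{IN}
I[\bN]=\big\langle\ov{\epsilon(\chi)}^{\,2}\chi(a)\ov\chi(\ell')S_1S_2S_3S_4\big\rangle,\qquad S_j=\sum_n\frac{\chi\chi_j(n)}{n^{1/2+it}}\,\omega\Big(\frac n{N_j}\Big).
\end{equation}
From \eqref{fe} we get
\begin{equation}\label{dual}
S_j=\epsilon(\chi)\chi(D_j)S_j^*,\qquad S_j^*=\sum_n\frac{\ov{\chi\chi_j}(n)}{n^{1/2-it}}\,\omega_j^*(nN_j),\qquad\omega_j^*(y)=\frac1{2\pi i}\int_{(0)}\widetilde\omega(s)Y_j(s)y^s\,ds.
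\end{equation}
By \eqref{stirling}, $y^\nu(\omega_j^*)^{(\nu)}(y)\ll_{\nu,A}(1+y/(qDT))^{-A}$. Hence the terms of $S_j^*$ with $n\gg Q/N_j$ are negligible, where
\[
Q=qTE.
\]

\section{Proof of Theorem \ref{twisted} - The off-diagonal terms}\label{sec_off}

We prove Proposition~\ref{dyadic}. Call $\bN$ \emph{balanced} if
\begin{equation}\label{balanced}
N_1N_2<qT^2E^3\qquad\text{and}\qquad N_3N_4>q/E.
\end{equation}

\subsection{The balanced range}
A \emph{weight of size $U$} is a smooth function $w$ supported in $[U/2,2U]$ with $x^\nu w^{(\nu)}(x)\ll_\nu1$ for all $\nu\ge0$.

\begin{lem}\label{determinant}
For $1\le j\le4$, let $\psi_j$ be a primitive character of conductor $r_j\le E$, and let $w_j$ be a weight of size $U_j\in[1,q]$. Suppose that $\psi_3\ne\psi_4$ and $N:=U_1U_2\le M:=U_3U_4$. For non-zero integers $k,\ell,\ell'$ with $|\ell|,|\ell'|\le E^2$, we have
\[
\sum_{\ell n_1n_2+\ell'n_3n_4=k}\Big(\frac{n_3n_4}{n_1n_2}\Big)^{\pm it}\prod_{j=1}^4\psi_j(n_j)w_j(n_j)\lea E^{17}N^{1/4}\Big(TM^{1/2}+\frac N{U_3}+\frac N{U_4}\Big).
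\]
\end{lem}

\begin{proof}
We may assume that $|k|\le q^{O(1)}$ and $U_1\le U_2$. Fix $n=n_1\le2\sqrt N$, write $x,y$ for $n_3,n_4$, and eliminate $n_2=(k-\ell'xy)/(\ell n)$. The remaining sum is $\sum_{x,y\in\mathbb Z}g(x,y)\Phi(x,y)$, where
\begin{gather*}
g(x,y)=\psi_3(x)\psi_4(y)\psi_2\Big(\frac{k-\ell'xy}{\ell n}\Big),\qquad\Phi(x,y)=w_3(x)w_4(y)\Psi(xy),\\
\Psi(m)=\Big(\frac{\ell m}{k-\ell'm}\Big)^{\pm it}w_2\Big(\frac{k-\ell'm}{\ell n}\Big),
\end{gather*}
and $\psi_2$ is taken to vanish at non-integers. The function $g$ has period $c=rn$ in each variable, where $r=|\ell|r_2r_3r_4\le E^5$. By Poisson summation the sum equals
\begin{equation}\label{poisson}
\frac1{c^2}\sum_{u,v\in\mathbb Z}\widehat g(u,v)\,\widehat\Phi\Big(\frac uc,\frac vc\Big),\qquad\widehat g(u,v)=\sum_{x,y\pmod c}g(x,y)e\Big(\frac{ux+vy}c\Big),
\end{equation}
where $\widehat\Phi$ is the Fourier transform on $\mathbb R^2$.

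\emph{The complete sums.} Put $\psi=\psi_3\ov{\psi_4}$. For $(z,c)=1$ we have $g(zx,\ov zy)=\psi(z)g(x,y)$. Averaging over $z$ gives
\[
\widehat g(u,v)=\frac1{\varphi(c)}\sum_{x,y\pmod c}g(x,y)\sumstar_{z\pmod c}\psi(z)e\Big(\frac{uxz+vy\ov z}c\Big).
\]
As $\psi$ is non-principal, $\widehat g(0,0)=0$. In general, expand $\psi$ in additive characters modulo $d=r_3r_4$. The coefficients have $\ell^1$-norm at most $d^{1/2}$, and $(ux+jc/d,vy,c)\le d\,(ux,vy,c)$ for every $j$. So by Weil's bound the sum over $z$ is $\lea E^2c^{1/2}(ux,vy,c)^{1/2}$.

If $g(x,y)\ne0$ then $\ell'xy\equiv k\pmod n$. This holds for at most $r^2\sum_{x\pmod n}(\ell'x,n)\lea r^2E^2n$ pairs $x,y$ modulo $c$. For each of them $(ux,vy,c)\le(u,v,c)(xy,c)\le(u,v,c)\,r\,(k,n)$. Therefore
\begin{equation}\label{ghat}
\widehat g(u,v)\lea B\,(u,v,c)^{1/2},\qquad B=E^{14}n^{1/2}(k,n)^{1/2}.
\end{equation}

\emph{The terms with $uv=0$.} The function $\Psi$ is bounded and supported in an interval of length $O(E^2N)$. We use $x$ and $m=xy$ as variables and integrate by parts twice in $x$. This gives $\widehat\Phi(\xi,0)\ll E^2N(1+|\xi|U_3)^{-2}$. Also $\sum_{u\ne0}(u,c)(1+|u|U_3/c)^{-2}\ll\tau(c)c/U_3$. The same holds with the variables exchanged. So these terms contribute to \eqref{poisson}
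\begin{equation}\label{axes}
\lea\frac{BE^2}n\Big(\frac N{U_3}+\frac N{U_4}\Big).
\end{equation}

\emph{The terms with $uv\ne0$.} Put $\Omega=E^2TM/N$. The operator $x\partial_x-y\partial_y$ annihilates $\Psi(xy)$, and hence
\begin{equation}\label{derivatives}
(x\partial_x)^\mu(x\partial_x-y\partial_y)^\nu\Phi\ll_{\mu,\nu}\Omega^\mu.
\end{equation}
Up to a negligible error we may thus restrict to $|u|\le q^\eps c\Omega/U_3$ and $|v|\le q^\eps c\Omega/U_4$. Then $|uv|\le R:=q^{2\eps}c^2\Omega^2/M$. The four choices of signs are treated alike, and we take $u,v>0$. By Parseval's formula for the Mellin transform,
\[
\widehat\Phi\Big(\frac uc,\frac vc\Big)=\frac1{4\pi^2}\iint\widetilde\Phi(1-s_1,1-s_2)\,\Gamma(s_1)\Gamma(s_2)\Big(\frac{2\pi iu}c\Big)^{-s_1}\Big(\frac{2\pi iv}c\Big)^{-s_2}dt_1\,dt_2,
\]
where $s_j=\frac12+it_j$. On these lines $\Gamma(s_j)(\pm2\pi i)^{-s_j}\ll1$. By \eqref{derivatives}, we may restrict the integral to the set $\mathcal R$ where $|t_1|\le q^\eps\Omega$ and $|t_2-t_1|\le q^\eps$. By Plancherel's formula, the $L^2$-norm of $\widetilde\Phi$ on these lines is $2\pi\|\Phi\|_2\ll E\sqrt N$. So by the Cauchy--Schwarz inequality our terms contribute
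\[
\ll\frac{E\sqrt N}c\bigg(\iint_{\mathcal R}\Big|\sum_{u,v}\frac{\widehat g(u,v)\,v^{-i(t_2-t_1)}}{(uv)^{1/2+it_1}}\Big|^2dt_1\,dt_2\bigg)^{1/2}.
\]
For fixed $t_2-t_1$, the inner sum is a Dirichlet polynomial in $t_1$ of length $R$. By \eqref{standard}, \eqref{ghat} and the divisor bound, the double integral is $\lea(\Omega+R)B^2\sum_{u,v}(u,v,c)/(uv)\lea(\Omega+R)B^2$. Since $n\le c$ and $n\le2\sqrt N$, the contribution is
\begin{equation}\label{generic}
\lea BE\sqrt N\Big(\frac{\Omega^{1/2}}c+\frac\Omega{M^{1/2}}\Big)\ll\frac{BE^3TM^{1/2}}n.
\end{equation}
We add \eqref{axes} and \eqref{generic}, and sum over $n$ using $\sum_{n\le2\sqrt N}(k,n)^{1/2}n^{-1/2}\lea N^{1/4}$.
\end{proof}

Now let $\bN$ be balanced, and put $\ell=\ell_{\{1,2\}}$. By \eqref{IN} and \eqref{dual},
\[
I[\bN]=\big\langle\chi(\ell)\ov\chi(\ell')S_1S_2S_3^*S_4^*\big\rangle.
\]
We expand this and apply \eqref{ortho}. By Mellin inversion, the terms with $\ell n_1n_2=\ell'n_3n_4$ give exactly $\Delta_{\{1,2\}}[\bN]$. In bounding the rest we may assume that $N_1\ge1$, since otherwise the sum over $n_1$ is empty.

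The last term of \eqref{ortho} gives $-\frac2{q-1}S_1S_2S_3^*S_4^*$, evaluated at the principal character. Each factor with $D_j>1$ is $\lea1$, by Mellin inversion and \eqref{grh}. At most one $D_j$ equals $1$, and that factor is trivially $O((qT^2E^3)^{1/2})$. By \eqref{range} this term is $O(q^{-1/3})$.

In the remaining terms we split $n_3$ and $n_4$ dyadically using $\omega$. Up to a negligible error, we obtain $O(\log^2q)$ sums
\[
\Sigma=\frac1{\sqrt{MN}}\sum_{0<|h|\le8E^2M/q}\ \sum_{\substack{\ell n_1n_2\pm\ell'n_3n_4=hq\\q\,\nmid\,n_1n_2n_3n_4}}\Big(\frac{n_3n_4}{n_1n_2}\Big)^{it}\chi_1(n_1)\chi_2(n_2)\ov{\chi_3}(n_3)\ov{\chi_4}(n_4)\prod_{j=1}^4w_j(n_j).
\]
Here $w_j$ is a weight of size $U_j\ge1$, with $U_j=N_j$ for $j=1,2$ and $U_j\le Q/N_j$ for $j=3,4$. We have written $M$ for the larger and $N$ for the smaller of $U_1U_2$ and $U_3U_4$. By \eqref{balanced} and the ordering of the $N_j$,
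\begin{equation}\label{sizes}
M\le qT^2E^3,\qquad U_iU_j\le Q\quad(i\in\{1,2\},\ j\in\{3,4\}).
\end{equation}

If we fix $h$ and the two variables whose product has size $N$, there are $\lea1$ choices for the other two. So $\Sigma\lea E^2\sqrt{MN}/q$, which is at most $1/E$ if $MN\le q^2E^{-6}$.

Suppose that $MN>q^2E^{-6}$. Then \eqref{sizes} and \eqref{range} give
\[
N\ge qT^{-2}E^{-9},\qquad\max_jU_j\le Q/\sqrt N\le q^{9/14}.
\]
The condition $q\nmid n_1n_2n_3n_4$ is therefore automatic. Moreover, if $U$ is either of the two sizes whose product is $M$, then $N/U\le Q\sqrt N/M\le Q/\sqrt M$. We apply Lemma~\ref{determinant} with $k=hq$, exchanging the two pairs of variables if necessary, and find that
\[
\Sigma\lea\frac{E^2M}{q\sqrt{MN}}\,E^{17}N^{1/4}\Big(TM^{1/2}+\frac Q{M^{1/2}}\Big)\ll\frac{E^{22}T^3}{N^{1/4}}\le\Big(\frac{E^{97}T^{14}}q\Big)^{1/4}\le E^{-3/4}.
\]
Since $E\ge q^\delta$, this proves Proposition~\ref{dyadic} for balanced $\bN$.

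\subsection{The unbalanced range}
We quote the following theorem of Shkredov. It is the case of linear polynomials in \cite[Theorem 8]{Sh1}. Like an earlier estimate of Bourgain \cite{Bourgain}, it is deduced from Helfgott's growth theorem \cite{Helfgott} by the method of Bourgain and Gamburd \cite{BG}.

\begin{lem}\label{incidence}
For every $\gamma>0$ there is $\kappa\in(0,1]$ with the following property. Let $\rho\in\FF_q^*$, and let $A,B\subseteq\FF_q$ with $|B|\ge q^\gamma$. Then the number of solutions of
\[
\rho h+\frac1{x+h}=\rho h'+\frac1{x'+h'}\qquad(x,x'\in A,\ h,h'\in B)
\]
is at most $|A|^2|B|^2/q+O_\gamma(|A||B|^2q^{-\kappa})$.
\end{lem}

For $\lambda=1$ the next bound is due to Shkredov \cite[Theorem 4]{Sh2}. We include a proof along his lines because we need it uniformly in $\lambda$.

\begin{lem}\label{bilinear}
For every $\gamma>0$ there is $\kappa'>0$ such that, for all $\lambda\in\FF_q^*$ and all complex $\alpha_m,\beta_n$,
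\[
\sum_{1\le m,n\le q^{1-2\gamma}}\alpha_m\beta_nS(m,\lambda n;q)\ll_\gamma q^{1-\kappa'}\|\alpha\|_2\|\beta\|_2.
\]
\end{lem}
\begin{proof}
Put $f(x)=\sum_m\alpha_me(mx/q)$ and $g(y)=\sum_n\beta_ne(\lambda ny/q)$. The sum equals $\sum_{x\ne0}f(x)g(1/x)$, and $\|f\|_2\|g\|_2=q\|\alpha\|_2\|\beta\|_2$. We normalize so that $\|f\|_2=\|g\|_2=1$.

Let $H=\lceil q^\gamma\rceil$ and $\rho=1/\lambda$. For $1\le h\le H$, Parseval's formula shows that $f(\cdot+h)-f$ and $g(\cdot+\rho h)-g$ have norm $O(q^{-\gamma})$. We replace $x$ by $x+h$ and average over $h$. The sum becomes $\Lambda(f)+O(q^{-\gamma})$, where
\[
\Lambda(f)=\frac1H\sum_{h\le H}\sum_{x\ne-h}f(x)\,g\Big(\rho h+\frac1{x+h}\Big).
\]
Given $A\subseteq\FF_q$, let $r(y)$ count the pairs $x\in A$, $h\le H$ with $\rho h+1/(x+h)=y$. Then $\sum_yr(y)\ge H(|A|-1)$, so Lemma~\ref{incidence} gives $\sum_y(r(y)-H|A|/q)^2\ll H^2|A|q^{-\kappa}$. Since $\sum_yg(y)=0$, we get
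\[
\Lambda(\one_A)=\frac1H\sum_y\Big(r(y)-\frac{H|A|}q\Big)g(y)\ll q^{-\kappa/2}|A|^{1/2}.
\]
If $\phi\ge0$ and $\|\phi\|_2\le1$, then $\phi=\int_0^1\one_{\{\phi>v\}}\,dv$, and hence
\[
\Lambda(\phi)\ll q^{-\kappa/2}\int_0^1\min(\sqrt q,1/v)\,dv\ll q^{-\kappa/2}\log q.
\]
We apply this to the positive and negative parts of $\Re f$ and $\Im f$.
\end{proof}

Suppose that $\bN$ is not balanced. Then $N_2>q^{1/3}$ or $N_3<q^{2/3}$, so $\Delta_{\{1,2\}}[\bN]\lea q^{-1/30}$ by \eqref{separated}. It remains to bound $I[\bN]$.

If $N_3N_4\le q/E$, then also $N_1N_2\le q/E$. Write $S_1S_2=\sum_m\alpha_m\chi(m)$ and $S_3S_4=\sum_n\beta_n\chi(n)$. Here $m,n\le4q/E\le q^{1-\delta/2}$ and $\|\alpha\|_2,\|\beta\|_2\lea1$. By \eqref{IN} and \eqref{ortho2}, with $\lambda=a/\ell'\in\FF_q^*$,
\[
I[\bN]=\frac1q\sum_\pm\sum_{m,n}\alpha_m\beta_nS(m,\pm\lambda n;q)+O(q^{-1/2}).
\]
Lemma~\ref{bilinear} with $\gamma=\delta/4$ gives a power saving.

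If $N_1N_2\ge qT^2E^3$, we apply \eqref{dual} to all four factors and conjugate. This gives
\[
\ov{I[\bN]}=\big\langle\ov{\epsilon(\chi)}^{\,2}\chi(\lambda)\,\ov{S_1^*S_2^*}\cdot\ov{S_3^*S_4^*}\big\rangle
\]
for some $\lambda\in\FF_q^*$. Up to negligible errors, both $\ov{S_1^*S_2^*}$ and $\ov{S_3^*S_4^*}$ are Dirichlet polynomials in $\chi$ of length at most $Q^2/(N_1N_2)\le q/E$, so the same argument applies. This completes the proofs of Proposition~\ref{dyadic} and Theorem~\ref{twisted}.\qed

\section{The lower bound for the mollified moment}\label{sec_lower}

We now prove Theorem~\ref{lower}. Take $k_0$ so large that $\theta\le\min(\delta,\eta/3)$, and put $x=x_{k_0}$. By \eqref{mollifier} and Theorem~\ref{twisted},
\begin{equation}\label{mollified}
\langle F\MM\rangle=\sum_J\epsilon_J\,\EE(\MM F_J)\,\Pi_J+O(q^{-\eta/3}),\qquad F_J=\prod_{p\le x}F_{J,p},\quad\Pi_J=\prod_{p>x,\ p\ne q}\EE F_{J,p}.
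\end{equation}
For $p\nmid D_1D_2D_3D_4$ we have $\EE F_{J,p}=1+\sum_{i\in J,j\notin J}\chi_i\ov{\chi_j}(p)/p+O(p^{-2})$. For the $O(\log q)$ other primes we use $|F_{J,p}|=|F_{\{1,2\},p}|$ and $F_{\{1,2\},p}=1+O(p^{-1/2})$, which hold for every $p$. By \eqref{grh} it follows that
\begin{equation}\label{tail}
|\Pi_J|\le1+o(1),\qquad\Pi_{\{1,2\}}=1+o(1).
\end{equation}

Put $G=\prod_kG_k$. Then $GF_{\{1,2\}}=1$, and $|GF_J|=1$ for every $J$. By independence, Lemma~\ref{truncation} and \eqref{gaussian},
\begin{equation}\label{replace}
|\EE(\MM F_J)-\EE(GF_J)|\le\EE\Big|\frac\MM G-1\Big|\le\prod_{k=k_0}^K\Big(1+\EE\Big|\frac{\MM_k}{G_k}-1\Big|\Big)-1\ll\exp(-3^{k_0}).
\end{equation}

We claim that $\EE(GF_J)=o(1)$ for $J\ne\{1,2\}$. This expectation is the product over $p\le x$ of the numbers $\EE(F_{J,p}/F_{\{1,2\},p})$, each of modulus at most one. For $p\nmid D_1D_2D_3D_4$ we have
\[
\frac{F_{J,p}}{F_{\{1,2\},p}}=\exp\Big(2i\,\Im\sum_{m\ge1}\frac{X(p)^md(p^m)}{mp^{m(1/2+it)}}\Big),\qquad d=\sum_{j\in J}\chi_j-\chi_1-\chi_2,
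\]
and the expectation of this is $1-|d(p)|^2/p+O(p^{-3/2})$. Now $d$ is a signed sum of two or four distinct $\chi_j$. So for these $p$, the value $|d(p)|^2$ is $2$ or $4$ plus a signed sum of non-principal characters. With $y=(\log q)^4$, \eqref{grh} gives
\[
\sum_{\substack{y<p\le x\\p\,\nmid\,D_1D_2D_3D_4}}\frac{|d(p)|^2}p\ge2\log\Big(\frac{\log x}{\log y}\Big)-O(1).
\]
This tends to infinity with $q$, which proves the claim.

Combining the claim with \eqref{mollified}, \eqref{tail} and \eqref{replace}, we obtain
\[
\langle F\MM\rangle=\epsilon_{\{1,2\}}+O\big(\exp(-3^{k_0})\big)+o(1).
\]
Theorem~\ref{lower} follows on taking $k_0$ large.\qed

\section{The proof of Theorem \ref{main}}\label{final}

If some of the $\chi_j$ coincide, discard the repetitions. Then complete the list to four distinct characters from among the even real primitive characters of conductors $1$, $5$, $8$ and $12$. This can only shrink the set being counted, and it increases $D$ by a factor of at most $12$. So we may assume that the $\chi_j$ are distinct and that \eqref{range} holds with $\delta=\eps/200$.

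Fix $k_0$ so that Theorems~\ref{upper} and~\ref{lower} both apply. Then
\[
\frac12\le\big\langle|F\MM|\,\one_{\chi\in\mathcal G}\big\rangle\le\exp\big(O(4^{k_0})\big)\,\big\langle\one_{F(\chi)\ne0}\big\rangle.
\]
Since $k_0$ depends only on $\eps$, the theorem follows.\qed

\end{document}
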